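# One polynomial identity for the Rota–Baxter and Nijenhuis splitting theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebrahimi-Fard and Guo proved that a Rota–Baxter, Nijenhuis, left Rota–Baxter or right Rota–Baxter operator on an algebra over a binary quadratic regular operad yields an algebra over a square product of operads. The theorem asserts seventeen families of identities. We derive all of them from one substitution. Sixteen are nonconstant coefficients of the resulting polynomial identity. The last is its constant term, once the operator $P$ has been replaced by the injective operator $P+h$. The proof is self-contained and works over any commutative ring.

## 1. Previous results and what is new

The theorem in question is [EG, Theorem 5.2], restated in Section 2. It generalizes constructions of Aguiar [A], Ebrahimi-Fard [E] and Leroux [L], among others. Its four target structures have $7+4+3+3=17$ axioms. The proofs known to me, of the theorem or of parts of it, are the following.

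* **All four operators.** Ebrahimi-Fard and Guo [EG] check the axioms one at a time. They write out five checks and leave twelve as analogous. The long check is the fourth Nijenhuis axiom, where both sides are expanded into nested operator expressions and matched.
* **Rota–Baxter operators.** Bai, Bellier, Guo and Ni [BBGN] treat arbitrary binary operads, using successors of labelled trees. Gubarev and Kolesnikov [GK] give a short proof by two inductions on monomials, the second with three cases. Ospel, Panaite and Vanhaecke [OPV1] obtain the dendriform axioms by applying the operator to two of the three variables of a relation.
* **Nijenhuis operators.** Ospel, Panaite and Vanhaecke [OPV2] treat arbitrary multilinear relations. They combine a general bimodule criterion with a separate theorem on the deformed product (their Theorem 4.4). That theorem rests on a lemma about powers of the operator and an argument on monomials.

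**What is new is the proof.** Identity (5) below holds for all four kinds of operator and contains every axiom. It replaces the separate checks, and it removes the Nijenhuis computations of [EG] and [OPV2]. The proof of the theorem uses no induction, trees, bimodules or operad theory, and it does not assume the associative case. For Rota–Baxter operators alone the saving is modest. The main gain is that the same identity settles the other three cases, including the only laborious axiom.

Two older ideas lie behind the argument. The product rule (4) is a form of the graph description of Rota–Baxter operators [U]; compare also the criterion in [OPV2]. The pencil $P+h$ comes from Saletan's contractions [S]. Cariñena, Grabowski and Marmo [CGM, Theorem 10] invert it and take a limit to show that contractions preserve identities, and a power series variant appears, for example, in [LW]. Here we need only its injectivity on polynomials. No result from these papers is used in the proof.

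## 2. The theorem

Let $k$ be a commutative ring with identity. All modules and maps are $k$-linear.

**Types.** A *type* is a module $\Omega$ together with a submodule $\Lambda\subseteq\Omega^{\otimes2}\oplus\Omega^{\otimes2}$. An *algebra of type* $(\Omega,\Lambda)$ is a module $D$ with bilinear products $x\cdot_a y$, linear in $a\in\Omega$, such that

$$
\sum (x\cdot_a y)\cdot_b z=\sum x\cdot_c(y\cdot_d z)
\qquad\text{for every } f=\Big(\sum a\otimes b,\ \sum c\otimes d\Big)\in\Lambda. \tag{1}
$$

Summation indices are suppressed.

The *square product* $(\Omega,\Lambda)\,\square\,(\Omega',\Lambda')$ has $\Omega\otimes\Omega'$ as its module of operations. Write $\alpha_a$ for $a\otimes\alpha$. Its relations are spanned by

$$
f\,\square\, g:\qquad \sum (x\,\alpha_a\, y)\,\beta_b\, z=\sum x\,\gamma_c\,(y\,\delta_d\, z),
$$

where $f\in\Lambda$ and $g=(\sum\alpha\otimes\beta,\sum\gamma\otimes\delta)\in\Lambda'$. In words: write down the axiom $g$, attach the subscripts $a,b$ on the left and $c,d$ on the right, and sum as in (1). This is linear in $g$, so it suffices to let $g$ run through a spanning set of $\Lambda'$.

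**The four target types.** Consider the axioms

$$
\begin{aligned}
A_0&:\ (x\star y)\star z=x\star(y\star z), &\qquad A_4&:\ (x\succ y)\circ z=x\succ(y\circ z),\\
A_1&:\ (x\prec y)\prec z=x\prec(y\star z), & A_5&:\ (x\prec y)\circ z=x\circ(y\succ z),\\
A_2&:\ (x\succ y)\prec z=x\succ(y\prec z), & A_6&:\ (x\circ y)\prec z=x\circ(y\prec z),\\
A_3&:\ (x\star y)\succ z=x\succ(y\succ z), & A_7&:\ (x\circ y)\circ z=x\circ(y\circ z).
\end{aligned}
$$

The following table defines the four types and pairs each with a kind of operator.

| Operator | Type $\mathcal Q$ | Generators | Convention | Axioms |
|---|---|---|---|---|
| Rota–Baxter of weight $\lambda$ | dendriform trialgebra | $\prec,\succ,\circ$ | $\star={\prec}+{\succ}+{\circ}$ | $A_1,\dots,A_7$ |
| Nijenhuis | NS-algebra | $\prec,\succ,\bullet$ | $\star={\prec}+{\succ}+{\bullet}$ | $A_0,\dots,A_3$ |
| left Rota–Baxter | $L$-dipterous | $\succ,\star$ | ${\prec}=\star$ | $A_1,A_2,A_3$ |
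| right Rota–Baxter | $L$-anti-dipterous | $\prec,\star$ | ${\succ}=\star$ | $A_1,A_2,A_3$ |

In place of $A_0$, the definition of an NS-algebra in [EG] has

$$
(x\star y)\bullet z+(x\bullet y)\prec z=x\succ(y\bullet z)+x\bullet(y\star z).
$$

Adding $A_1,A_2,A_3$ to this axiom gives $A_0$, so the two lists span the same relations.

**The operators.** Given a linear map $P:D\to D$ and $\lambda\in k$, put

$$
\begin{aligned}
x\prec_a y&=x\cdot_a Py, &\qquad x\circ_a y&=\lambda\,x\cdot_a y,\\
x\succ_a y&=Px\cdot_a y, & x\bullet_a y&=-P(x\cdot_a y).
\end{aligned} \tag{2}
$$

By definition, $P$ is an operator of the kind named in a row of the table if

$$
Px\cdot_a Py=P(x\star_a y)\qquad(x,y\in D,\ a\in\Omega), \tag{3}
$$

where $\star_a$ is given by the convention in that row. These are the four identities of [EG, Definition 5.1].

> **Theorem** (Ebrahimi-Fard–Guo). Let $D$ be an algebra of type $(\Omega,\Lambda)$. Let $P$ be an operator on $D$ of one of the four kinds, and let $\mathcal Q$ be the type in the same row. Then the operations (2) make $D$ an algebra of type $(\Omega,\Lambda)\,\square\,\mathcal Q$.

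In [EG], $k$ is a field of characteristic zero, $\Omega$ is finite-dimensional, and the type is "ABQR": there is an $e\in\Omega$ with $f_e=(e\otimes e,e\otimes e)\in\Lambda$. We need none of these assumptions. If such an $e$ exists, the square product is again ABQR. Indeed, $A_0$ is a relation of every $\mathcal Q$: it is $A_1+\dots+A_7$ in the first row, $A_1$ in the third and $A_3$ in the fourth. The relation $f_e\,\square\,A_0$ says that $e\otimes\star$ is associative.

## 3. The proof

Fix $f\in\Lambda$ and $x,y,z\in D$. Let $E_i\in D$ be the left side minus the right side of $f\,\square\,A_i$.

**Lemma.** *Let $D$ be an algebra of type $(\Omega,\Lambda)$. Suppose that (3) holds for a linear map $P$ and any bilinear operations $\star_a$, linear in $a$. Define $\prec_a,\succ_a,\circ_a$ by (2). Then*

$$
E_1=\dots=E_7=0\qquad\text{and}\qquad PE_0=0.
$$

*Proof.* Each $E_i$ is $1$, $\lambda$ or $\lambda^2$ times its value at $\lambda=1$. So we may take $\circ_a=\cdot_a$, keeping $\star_a$ fixed. Extend $P$ and all products $k[r,s,t]$-linearly to the polynomial module $D[r,s,t]$. Identities (1) and (3) persist because they are multilinear. By (2) and (3), we have the product rule

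$$
(Px+u)\cdot_a(Py+v)=P(x\star_a y)+\big(u\prec_a y+x\succ_a v+u\cdot_a v\big) \tag{4}
$$

for arbitrary arguments $x,y,u,v$.

Substitute $X=Px+rx$, $Y=Py+sy$, $Z=Pz+tz$ into (1). By (4),

$$
\begin{aligned}
X\cdot_aY&=P(x\star_a y)+m, & m&=r\,x\prec_a y+s\,x\succ_a y+rs\,x\circ_a y,\\
Y\cdot_dZ&=P(y\star_d z)+n, & n&=s\,y\prec_d z+t\,y\succ_d z+st\,y\circ_d z.
\end{aligned}
$$

By (4) again,

$$
\begin{aligned}
(X\cdot_aY)\cdot_bZ&=P\big((x\star_a y)\star_b z\big)+m\prec_b z+t\,(x\star_a y)\succ_b z+t\,m\circ_b z,\\
X\cdot_c(Y\cdot_dZ)&=P\big(x\star_c(y\star_d z)\big)+r\,x\prec_c(y\star_d z)+x\succ_c n+r\,x\circ_c n.
\end{aligned}
$$

Thus (1) reads

$$
\boxed{\,PE_0+rE_1+sE_2+tE_3+st\,E_4+rt\,E_5+rs\,E_6+rst\,E_7=0.\,} \tag{5}
$$

Compare coefficients. $\blacksquare$

*Proof of the Theorem.* The Lemma gives every axiom in the table except $A_0$ in the Nijenhuis row. In that row, $x\prec_a y+x\succ_a y=x\star_a y+P(x\cdot_a y)$. So in the polynomial module $D[h]$, rule (4) with $u=hx$ and $v=hy$ becomes

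$$
(P+h)x\cdot_a(P+h)y=(P+h)\big(x\star_a y+h\,x\cdot_a y\big). \tag{6}
$$

This is (3) for the operator $P'=P+h$ and the products $x\star'_a y=x\star_a y+h\,x\cdot_a y$. The Lemma, applied to $D[h]$, gives $P'E'_0=0$, where $E'_0$ is formed with $\star'$. But $P'$ is injective, since it raises the degree of a nonzero polynomial by one. Hence $E'_0=0$, and setting $h=0$ gives $E_0=0$. $\blacksquare$

## 4. Complements

The proof is complete. We add the corollary drawn in [EG], and then show that the same argument covers the later generalizations mentioned in Section 1.

**Corollary** ([EG, Corollary 5.3]). *Let $P_1,\dots,P_n$ be commuting operators of the four kinds on an algebra $D$ of type $(\Omega,\Lambda)$, with corresponding types $\mathcal Q_1,\dots,\mathcal Q_n$. Then $D$ is an algebra of type $(\Omega,\Lambda)\,\square\,\mathcal Q_1\,\square\cdots\square\,\mathcal Q_n$.*

*Proof.* Let $P=P_1$, and let $S$ be one of the other operators. Evaluate the defining identity of $S$ at $(P^ix,P^jy)$ and apply $P^l$. Since $SP=PS$, the result is the same identity for the product $P^l(P^ix\cdot_aP^jy)$. The identity is linear in the product, so it holds for all the operations (2) and their linear combinations. The Theorem can therefore be applied to $P_1,\dots,P_n$ in turn. $\blacksquare$

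Now let $D$ be any module with bilinear products $\cdot_a$, and assume (3). Give $D\oplus D$ the products

$$
(x,u)*_a(y,v)=\big(x\star_a y,\ u\prec_a y+x\succ_a v+u\circ_a v\big).
$$

**Proposition.** *Let $F=0$ be a multilinear identity of $D$, of any degree and with its variables in any order. Then the values of $F$ on $(D\oplus D,*)$ lie in $\ker P\oplus0$. In the Nijenhuis case they are zero.*

*Proof.* By (4), the map $(x,u)\mapsto Px+\varepsilon u$ is a homomorphism from $(D\oplus D,*)$ to $D\otimes k[\varepsilon]/(\varepsilon^2-\lambda\varepsilon)$. The target satisfies $F=0$ by multilinearity, and the kernel is $\ker P\oplus0$. In the Nijenhuis case, (6) lets us apply this to $(D[h],P',\star')$, where the kernel is zero. Then set $h=0$. $\blacksquare$

For a Rota–Baxter operator, the vanishing of the second component of $F$ is the system of tridendriform identities of [BBGN, GK]. For a Nijenhuis operator, with $\lambda=0$, the conclusion says that $D$ is a generalized NS-algebra in the sense of [OPV2].
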